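\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cla}{Claim}[section]

\begin{document}

\title{The toughness threshold for Hamiltonian cycles\\ in highly connected $kK_2$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $kK_2$-free if it has no induced matching with $k$ edges.
Ota and Sanka proved that $2$-tough $2K_2$-free graphs of order at least three are Hamiltonian, and the bound was recently lowered to the optimal value $\frac32$.
In this paper, we prove that $\frac32$ is the threshold for every $k\geq2$ once small cutsets are excluded: for each $t>\frac32$ there is a constant $c=c(k,t)$ such that every $c$-connected $t$-tough $kK_2$-free graph is Hamiltonian-connected.
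For $k\geq7$, neither the strict inequality nor the connectivity assumption can be dropped.
We also prove that a single induced subgraph, a clique with a pendant edge at each vertex, is responsible for the value $\frac32$.
If it is forbidden as well, then any toughness greater than $1$ suffices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\omega(G)$ for the number of components of a graph $G$.
Following Chv\'atal \cite{Chvatal}, we call $G$ {\it $t$-tough} if each set $S\subset V(G)$ whose removal leaves at least two components has size at least $t\cdot\omega(G-S)$.
A cycle through all the vertices is a {\it Hamiltonian cycle}, and a graph that has one is {\it Hamiltonian}.
A graph is {\it Hamiltonian-connected} if any two of its vertices are the ends of a spanning path.
Being $1$-tough is necessary for being Hamiltonian, and Chv\'atal conjectured that some larger toughness is sufficient.

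\begin{cnj}[Chv\'atal \cite{Chvatal}]\label{cnj:Chvatal}
For some real number $t_0$, all $t_0$-tough graphs of order at least three are Hamiltonian.
\end{cnj}

The examples of Bauer, Broersma and Veldman \cite{BBV} rule out every $t_0<\frac94$.
Much of the work on the conjecture therefore asks how small the constant can be made in a given class of graphs; see the survey \cite{BBS}.
For split graphs, Kratsch, Lehel and M\"uller \cite{KLM} showed that the answer is $\frac32$.
To describe the extremal graphs, let $S_r$ be obtained from $K_r$ by attaching one pendant edge at each vertex.
The join of $K_l$ and $S_{2l+1}$, found by Chv\'atal \cite{Chvatal}, is an $l$-connected non-Hamiltonian split graph of toughness $\frac{3l}{2l+1}$.

A graph is {\it $kK_2$-free} if no $2k$ of its vertices induce a matching with $k$ edges.
Split graphs are $2K_2$-free.
Broersma, Patel and Pyatkin \cite{BPP} verified Conjecture \ref{cnj:Chvatal} for $2K_2$-free graphs with $t_0=25$, and Shan \cite{Shan} reached $t_0=3$.
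Two further steps led to the optimal constant.

\begin{thm}[Ota and Sanka \cite{OS}]\label{thm:OS}
A $2K_2$-free graph of order at least three is Hamiltonian if it is $2$-tough.
\end{thm}

\begin{thm}[Chen, Fan and Liu \cite{CFL}]\label{thm:CFL}
A $2K_2$-free graph of order at least three is Hamiltonian if it is $\frac32$-tough.
\end{thm}

These proofs rest on the fact that any two disjoint edges are joined by an edge, and the known bounds grow quickly when this property is weakened.
For $(2K_2\cup K_1)$-free graphs, Shan and Tanyel \cite{ST} obtained the bound $11$.
We know of no published bound for $3K_2$-free graphs.

Every graph is $kK_2$-free for some $k$.
So the examples in \cite{BBV} show that Theorems \ref{thm:OS} and \ref{thm:CFL} become false if $2K_2$ is replaced by $kK_2$ with $k$ large.
Our main result says that, above toughness $\frac32$, every such failure is accompanied by a cutset of bounded size.
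In the absence of such cutsets, the toughness needed does not grow with $k$ at all.

\begin{thm}\label{thm:main}
For every integer $k\geq2$ and every real number $t>\frac32$, there is an integer $c=c(k,t)$ with the following property.
If $G$ is a $c$-connected $kK_2$-free graph and $|N_G(I)|\geq t|I|$ for every independent set $I$, then $G$ is Hamiltonian-connected.
In particular, every $c$-connected $t$-tough $kK_2$-free graph is Hamiltonian-connected, and hence Hamiltonian.
\end{thm}

The constant $c$ does not depend on the order of $G$.
Thus Theorem \ref{thm:main} can also be read as a version of the Chv\'atal--Erd\H{o}s theorem \cite{CE} in which the connectivity is compared with the size of a largest induced matching instead of the independence number.
Chv\'atal's split graphs show that the theorem fails for every $k\geq2$ and every $t<\frac32$.
The next proposition shows that it also fails for $t=\frac32$ when $k\geq6$, and that $c(k,t)$ must tend to infinity as $t$ decreases to $\frac32$ when $k\geq7$.

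\begin{prop}\label{prop:sharp}
For all integers $l\geq k\geq6$, there is an $l$-connected non-Hamiltonian $kK_2$-free graph that is $\left(\frac32+\frac{k-6}{6l}\right)$-tough.
\end{prop}

In some subclasses, toughness $1$ is known to be enough.
This holds for triangle-free $2K_2$-free graphs \cite{BPP}, and for $2k$-connected $(K_2\cup kK_1)$-free graphs \cite{OS2,XLZ}.
Both classes exclude some $S_r$.
Our second result shows that excluding $S_r$ always makes the obvious necessary condition sufficient, up to an additive constant.

\begin{thm}\label{thm:second}
For every integer $k\geq2$, there is an integer $c=c(k)$ with the following property.
If $G$ is a $c$-connected graph with no induced $kK_2$ and no induced $S_k$, and $|N_G(I)|\geq|I|+c$ for every nonempty independent set $I$, then $G$ is Hamiltonian-connected.
In particular, for each $t>1$, every $t$-tough graph of sufficiently large connectivity with no induced $kK_2$ and no induced $S_k$ is Hamiltonian-connected.
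\end{thm}

Together, the two theorems give a dichotomy.
Consider a class of $kK_2$-free graphs that is closed under taking induced subgraphs and adding universal vertices.
The toughness threshold for Hamiltonicity of its highly connected members is exactly $\frac32$ if the class contains every $S_r$, and is at most $1$ otherwise.

The proofs have two parts.
First, we show that any bounded vertex set $A$ lies in a bounded subgraph that can join a family of paths attached to $A$ into one cycle.
Second, we choose $A$ so that the remaining vertices can be covered by boundedly many paths whose ends have many neighbors in $A$.
This is an instance of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.
Small dominating sets were combined with the Gallai--Milgram theorem in a similar spirit by K\"uhn, Lapinskas, Osthus and Patel \cite{KLOP} for tournaments.
The ratio $\frac32$ enters by giving three edges to each vertex of an independent set and then discarding one; this step appears in \cite[Lemma 2.4]{CFL}.

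Our constants come from Ramsey's theorem and are large, so Theorem \ref{thm:main} does not recover Theorem \ref{thm:CFL} for graphs of small connectivity.
We also do not know whether it has an additive form like that of Theorem \ref{thm:second}.

\begin{prob}
Is there, for each $k$, a constant $c$ such that a $c$-connected $kK_2$-free graph $G$ is Hamiltonian whenever $|N_G(I)|\geq\frac32|I|+c$ for all nonempty independent sets $I$?
\end{prob}

\section{Terminology}\label{sec:term}

Graphs are finite and simple unless they are called multigraphs, and we follow \cite{Diestel} for standard notation.
Throughout, $k\geq2$.
For $X\subset V(G)$, the set $N_G(X)$ consists of the vertices that have a neighbor in $X$, and $G[X]$ is the subgraph induced by $X$.
A set $X$ is {\it complete} to a disjoint set $Y$ if every vertex of $X$ is adjacent to every vertex of $Y$.
In a multigraph, two parallel edges count as a cycle.
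The multicolor Ramsey number is denoted by $R(n_1,\ldots,n_j)$.

A {\it linear forest} is a graph whose components are paths, where a path may be a single vertex.
An {\it end} of a linear forest is a vertex of degree at most one in it.
A sequence $(x_1,y_1),\ldots,(x_n,y_n)$ of pairs of vertices of $G$ is {\it diagonal} if $x_iy_j\in E(G)$ holds exactly when $i=j$.

Besides the theorems of Hall, Menger and Ramsey and the max-flow min-cut theorem, we use the following classical results.
See \cite{Diestel} for (F1), \cite{LP} for (F2) and (F3), and \cite{KST} for (F4).
\begin{enumerate}[(F1)]
\item (Gallai and Milgram) If a digraph has no independent set of size $r$, then its vertex set can be partitioned into fewer than $r$ directed paths. The same therefore holds for graphs.
\item (Tutte) If $|N_G(I)|\geq|I|$ for every independent set $I$, then $G$ has a spanning subgraph each of whose components is a cycle or $K_2$.
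\item (Mendelsohn and Dulmage) Let $X$ and $Y$ be subsets of the two different sides of a bipartite graph. If some matching covers $X$ and some matching covers $Y$, then some matching covers $X\cup Y$.
\item (K\H{o}v\'ari, S\'os and Tur\'an) For each $\delta>0$ and all sufficiently large $q$, a bipartite graph with $q$ vertices on each side and at least $\delta q^2$ edges contains $K_{6,6}$.
\end{enumerate}
We fix an integer $q=q(k)\geq6$ for which (F4) holds with $\delta=\frac1{2k^2}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with three simple properties of $kK_2$-free graphs.

\begin{lem}\label{lem:basic}
Let $G$ be a $kK_2$-free graph.
\begin{enumerate}[$(1)$]
\item If $G$ is $2$-connected and not bipartite, then any two distinct vertices are joined by a path of odd length with at most $9k$ vertices.
\item For each $n$ there is $N=N(k,n)$ such that $G[V(M)]$ contains $K_{n,n}$ as a subgraph whenever $M$ is a matching with $N$ edges.
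\item If $G$ has no clique of size $s$, then every diagonal sequence in $G$ has fewer than $R(s,s,k)$ pairs.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An induced path or cycle with at least $3k$ vertices contains an induced $kK_2$.
Let $u$ and $v$ be distinct vertices, and let $C$ be a shortest odd cycle, which is induced.
By Menger's theorem, there are two disjoint paths from $\{u,v\}$ to $C$, possibly of length zero, each meeting $C$ only in its last vertex.
After taking shortcuts, both are induced paths.
Their last vertices divide $C$ into two arcs of different parities, and one of these arcs completes the required path.

(2) Let $M=\{x_1y_1,\ldots,x_Ny_N\}$.
Color each pair $i<j$ by the first of $x_ix_j$, $y_iy_j$, $x_iy_j$, $y_ix_j$ that is an edge, and by a fifth color if none is.
For large $N$, there is a monochromatic set of $\max\{2n,k\}$ indices, and its color cannot be the fifth one.
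Its first $n$ and its last $n$ indices give the two sides of a $K_{n,n}$.

(3) In a diagonal sequence the $x_i$ are distinct, and so are the $y_i$.
Color $\{i,j\}$ red if $x_ix_j\in E(G)$, blue if it is not red and $y_iy_j\in E(G)$, and green otherwise.
If $x_i=y_j$, then $\{i,j\}$ is red.
Hence for a green pair $\{i,j\}$, the edges $x_iy_i$ and $x_jy_j$ are disjoint and no edge joins them.
So there is no red $K_s$, no blue $K_s$ and no green $K_k$.
\end{proof}

Let $A\subset Q\subset V(G)$.
We say that $Q$ is an {\it absorber for $A$} if the following holds for every graph $G^+$ that contains $G[Q]$ as a subgraph.
Suppose that $P_1,\ldots,P_j$ are paths of $G^+$ that partition $V(G^+)\setminus Q$, where $P_i$ runs from $u_i$ to $v_i$ (possibly $u_i=v_i$).
Suppose also that there are $2j$ distinct vertices $u_i',v_i'\in A$ with $u_iu_i',v_iv_i'\in E(G^+)$.
Then $G^+$ has a Hamiltonian cycle containing $P_1,\ldots,P_j$.

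\begin{lem}\label{lem:absorber}
For all positive integers $s$ and $a$, there is $b=b(k,s,a)$ with the following property.
Let $G$ be a $kK_2$-free graph such that $G-X$ is $2$-connected and not bipartite whenever $|X|\leq b$.
Let $\mathcal K$ be a family of disjoint vertex sets of size at most $s$, and let $A\subset V(G)$ with $1\leq|A|\leq a$.
Then there is an absorber $Q$ for $A$ such that $|Q|\leq b$, and $|Q\cap K|\leq9k$ for every $K\in\mathcal K$ disjoint from $A$.
\end{lem}
\begin{proof}
We choose a sequence of vertex sets of size at most $9k$, called {\it pieces}.
At each moment, let $X$ be the union of $A$, the pieces already chosen, and all members of $\mathcal K$ that meet one of these sets.
Each new piece will avoid $X$.
To {\it connect} two vertices $x,y\in X$ means to apply Lemma \ref{lem:basic}(1) to them in $G-(X\setminus\{x,y\})$, and to take the interior of the resulting path as the next piece.
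There are four steps.
\begin{enumerate}[(i)]
\item If $|A|$ is even, let $A^*=A$. Otherwise choose one vertex outside $X$ as a piece, and add it to $A$ to form $A^*$.
\item Connect every two vertices $x,y\in A^*$ by a path $P_{xy}$ of odd length. Let $W$ be the union of the vertex sets of these paths. Each $P_{xy}$ has an even number of interior vertices, so $|W|=2n$ for some integer $n$.
\item Choose $N(k,n)$ edges one at a time, each as a new piece. By Lemma \ref{lem:basic}(2), their vertices include disjoint sets $L_1$ and $L_2$ of size $n$ such that $L_1$ is complete to $L_2$.
\item Fix a bijection from $W$ to $L_1\cup L_2$, and connect each vertex of $W$ to its image. We call these $2n$ disjoint paths the {\it legs}.
\end{enumerate}
The number of pieces is bounded in terms of $k$ and $a$.
Hence $|X|$ never exceeds some number $b=b(k,s,a)$, and for this $b$ all the steps can be carried out.
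Let $Q$ be the set of vertices on the legs.
Then $A\subset W\subset Q$ and $|Q|\leq b$.
A member of $\mathcal K$ disjoint from $A$ meets at most one piece, so it contains at most $9k$ vertices of $Q$.

It remains to show that $Q$ is an absorber.
Let $G^+$, $P_i$, $u_i'$ and $v_i'$ be as in the definition, and let $T$ be the set of the $2j$ vertices $u_i',v_i'$.
Divide $A^*\setminus T$ into pairs.
For each of these pairs $\{x,y\}$, take the perfect matching of $P_{xy}$.
For every other pair $\{x,y\}\subset A^*$, take the perfect matching of the interior of $P_{xy}$.
Together they form a perfect matching $M$ of $G[W\setminus T]$.

Let $M'$ be a perfect matching between $L_1$ and $L_2$.
The legs, the paths $P_i$, the edges $u_iu_i'$ and $v_iv_i'$, and $M\cup M'$ form a $2$-factor of $G^+$.
Each of its cycles meets $Q$, hence contains a leg, and hence contains an edge of $M'$.
Choose $M'$ so that the number of cycles is minimum.
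If two edges $x_1x_2,y_1y_2\in M'$ with $x_1,y_1\in L_1$ were on different cycles, then replacing them by $x_1y_2$ and $y_1x_2$ would merge these cycles.
So the $2$-factor is a Hamiltonian cycle.
\end{proof}

The next two lemmas reduce the number of paths in a cover to a constant.
The first applies to paths whose two ends are adjacent, and the second to paths whose ends lie in large cliques.

\begin{lem}\label{lem:cycles}
Let $P_1,\ldots,P_n$ be disjoint paths in a graph $G$, where $P_i$ runs from $y_i$ to $x_i$ and $x_iy_i\in E(G)$.
Suppose that no $r$ of the pairs $(x_i,y_i)$ form a diagonal sequence.
Then $\bigcup_iV(P_i)$ can be partitioned into fewer than $r$ paths, all of whose ends are among the vertices $x_i$ and $y_i$.
\end{lem}
\begin{proof}
Form a digraph on $\{1,\ldots,n\}$ with an arc from $i$ to $j\neq i$ when $x_iy_j\in E(G)$.
It has no independent set of size $r$.
Apply (F1), and concatenate the paths $P_i$ along each directed path.
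\end{proof}

\begin{lem}\label{lem:cliques}
Let $F$ be a linear forest in a $kK_2$-free graph $G$.
Let $Z_1,\ldots,Z_p\subset V(F)$ be disjoint cliques of $G$ that together contain all ends of $F$, and for each $i$ let $U_i\subset Z_i$ be a set of $q$ ends of $F$.
Then $V(F)$ can be partitioned into at most $3k$ paths of $G$ whose ends lie in $\bigcup_iU_i$.
\end{lem}
\begin{proof}
We add edges to $F$ by repeated use of the following claim.

\begin{cla}\label{cla:step}
Let $F'$ be a linear forest in $G$, let $X\subset V(F')$ be a clique of $G$, and let $Y$ be a set of three ends of $F'$ that is complete to $X$.
Then we can add edges of $G[X\cup Y]$ to $F'$ so as to obtain a linear forest with no end in $X$.
\end{cla}
\begin{proof}
As long as $X$ contains ends of two different components, join them by an edge.
After this, all ends in $X$ belong to one component, so at most two more edges are needed.
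If $x\in X$ is an end, then its component has at most one end in $Y$, and we join $x$ to a vertex $y\in Y$ in another component.
If an end $x'\in X$ still remains, then the two vertices of $Y\setminus\{y\}$ are still ends, and at most one of them is in the component of $x'$.
We join $x'$ to one that is not.
\end{proof}

Define a graph $\Gamma$ on $\{1,\ldots,p\}$ by joining $i$ and $j$ when six vertices of $U_i$ are complete to six vertices of $U_j$.
Suppose that $\Gamma$ has an independent set $J$ of size $k$.
By the choice of $q$, there are fewer than $\frac{q^2}{2k^2}$ edges between $U_i$ and $U_j$ for distinct $i,j\in J$.
Choose an edge of $G[U_i]$ for each $i\in J$, uniformly and independently.
The expected number of edges of $G$ that join two different chosen edges is less than $\binom k2\cdot\frac4{2k^2}<1$.
Some choice therefore gives an induced $kK_2$, a contradiction.
By (F1), the vertex set of $\Gamma$ can be partitioned into fewer than $k$ paths.

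Consider one of these paths, say $1,2,\ldots,j$.
Going along it, we can choose $3$-element sets $Y_i\subset U_i$ for $1\leq i\leq j$ and $Y_i'\subset U_i\setminus Y_i$ for $2\leq i\leq j$ such that $Y_i$ is complete to $Y_{i+1}'$ for $i<j$.
Apply Claim \ref{cla:step} with $(X,Y)$ equal to
\[(Z_1\setminus Y_1,Y_1),\ (Y_1,Y_2'),\ (Z_2\setminus Y_2,Y_2),\ (Y_2,Y_3'),\ \ldots,\ (Z_j\setminus Y_j,Y_j)\]
in this order.
Each time, no edge has yet been added at a vertex of $Y$, so the claim applies.
Afterwards, all ends in $Z_1\cup\cdots\cup Z_j$ lie in $Y_j$.
Doing this for each path of the partition, we obtain a linear forest on $V(F)$ with at most $3k$ ends, all in $\bigcup_iU_i$.
\end{proof}

We now obtain a cover by boundedly many paths.
This is the step that needs $t>\frac32$, and it makes no assumption on connectivity.
For $t>\frac32$, put
\[\sigma(t)=\left\lceil\frac{q+2}{1-\frac3{2t}}\right\rceil.\]

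\begin{lem}\label{lem:cover}
Let $t>\frac32$, and let $G$ be a $kK_2$-free graph with $|N_G(I)|\geq t|I|$ for every independent set $I$.
Let $Z_1,\ldots,Z_p$ be disjoint cliques of size at least $\sigma(t)$, let $Z=\bigcup_iZ_i$, and suppose that $H=G-Z$ has no clique of size $s$.
Let $D\subset V(G)$ meet every edge of $G$ and contain every non-isolated vertex of $H$.
Then $V(G)$ can be partitioned into at most $R(s,s,k)+3k$ paths whose ends lie in $D$.
\end{lem}
\begin{proof}
Choose an independent set $I$ of $H$, possibly empty, that maximizes $|I|-|N_H(I)|$.
Let $B=N_H(I)$ and $C=V(H)\setminus(I\cup B)$.
Note that $N_G(I)\subset B\cup Z$.

\begin{cla}\label{cla:GE}
The graph $H[C]$ has a spanning subgraph whose components are cycles and copies of $K_2$.
Moreover, $B$ can be matched into $I$.
\end{cla}
\begin{proof}
If an independent set $J\subset C$ had fewer than $|J|$ neighbors in $C$, then $I\cup J$ would contradict the choice of $I$.
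So the first assertion follows from (F2).
If a set $B'\subset B$ had fewer than $|B'|$ neighbors in $I$, then $I\setminus N_H(B')$ would contradict the choice of $I$, because its neighbors in $H$ lie in $B\setminus B'$.
So the second assertion follows from Hall's theorem.
\end{proof}

Put $\theta=\frac3{2t}<1$.
In the multigraphs below, every edge is a copy of an edge of $G$.

\begin{cla}\label{cla:flow}
There is a bipartite multigraph $\Lambda$ between $I$ and $B\cup Z$ in which every vertex of $I$ has degree $3$, every other vertex has degree at most $2$, and at most $\lceil2\theta|Z_i|\rceil$ edges meet $Z_i$ for each $i$.
\end{cla}
\begin{proof}
Each $J\subset I$ satisfies $3|J|\leq2\theta|N_G(J)|$.
By the max-flow min-cut theorem, the edges between $I$ and $B\cup Z$ can be given nonnegative real weights whose sum is $3$ at each vertex of $I$ and at most $2\theta$ at each other vertex.

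Now consider the following network.
The source has an arc of capacity $3$ to each $x\in I$, and $x$ has an arc of infinite capacity to each of its neighbors.
Each vertex of $B$ has an arc of capacity $2$ to the sink.
Each vertex of $Z_i$ has an arc of capacity $2$ to a new node $z_i$, and $z_i$ has an arc of capacity $\lceil2\theta|Z_i|\rceil$ to the sink.
The weights define a flow of value $3|I|$.
Since all finite capacities are integers, there is an integral flow of this value, and it gives $\Lambda$.
\end{proof}

\begin{cla}\label{cla:F}
There is a multigraph $F$ on $V(G)$ with the following properties.
\begin{enumerate}[$(1)$]
\item Every vertex of $H$ has degree $2$ in $F$.
\item The edges of $F$ that meet $Z$ form a submultigraph of $\Lambda$.
\item No cycle of $F$ meets $Z$.
\end{enumerate}
\end{cla}
\begin{proof}
For $x\in I$, let $\beta(x)$ be the number of edges of $\Lambda$ from $x$ to $B$.
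Take the bipartite graph formed by the edges of $G$ between $I$ and $B$, and replace each vertex by two copies.
From $\Lambda$ we get a matching that covers $\min\{2,\beta(x)\}$ copies of each $x\in I$.
From Claim \ref{cla:GE} we get a matching that covers both copies of each vertex of $B$.
By (F3), there is a bipartite multigraph $F_B$ between $I$ and $B$ in which every vertex of $B$ has degree $2$, and the degree $d(x)$ of each $x\in I$ satisfies
\[\min\{2,\beta(x)\}\leq d(x)\leq2.\]
Let $F_C$ be the $2$-regular multigraph on $C$ obtained from the spanning subgraph in Claim \ref{cla:GE} by doubling the edge of each $K_2$.

If $x\in I$ and $d(x)\leq1$, then $\beta(x)\leq d(x)$, so $\Lambda$ has at least $3-d(x)$ edges from $x$ to $Z$.
Select $2-d(x)$ of them; at least one remains unselected.
Let $F$ consist of $F_B$, $F_C$ and the selected edges.
Then (1) and (2) hold, and $F$ has maximum degree at most $2$.
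Make the selection so that $F$ has as few cycles as possible.

Suppose that a cycle of $F$ contains an edge $xz$ with $x\in I$ and $z\in Z$.
Let $xz'$ be an unselected edge of $\Lambda$ with $z'\in Z$.
As $z'$ has degree at most $2$ in $\Lambda$, it has degree at most $1$ in $F$, and so it is an end of a path component of $F$.
Selecting $xz'$ instead of $xz$ turns this path and the cycle into one path, contrary to the choice of $F$.
This proves (3).
\end{proof}

The components of $F$ are cycles contained in $H$ and paths with ends in $Z$.
Delete one edge from each cycle.
The resulting paths lie in $H$, and the two ends of each are adjacent in $H$.
In particular, these ends lie in $D$.
By Lemmas \ref{lem:basic}(3) and \ref{lem:cycles}, the vertices on the cycles of $F$ can be partitioned into fewer than $R(s,s,k)$ paths with ends in $D$.

Let $F'$ be the linear forest formed by the path components of $F$.
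It contains $Z$.
By Claims \ref{cla:flow} and \ref{cla:F}, at most $\theta|Z_i|+\frac12$ vertices of $Z_i$ have degree $2$ in $F'$.
Hence $Z_i$ contains at least $(1-\theta)\sigma(t)-\frac12\geq q+1$ ends of $F'$.
Since $D$ meets every edge, at most one vertex of $Z_i$ is outside $D$.
So we can apply Lemma \ref{lem:cliques} with $U_i\subset Z_i\cap D$, and partition $V(F')$ into at most $3k$ paths with ends in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t'$ with $\frac32<t'<t$, and define
\begin{gather*}
s=\sigma(t')+9k,\qquad r=R(s,s,k),\qquad m=2(r+3k+1),\\
a=sm(4k+r+2),\qquad b=b(k,s,a).
\end{gather*}
Choose an integer $c\geq\max\{b+4,t\}$ with $\left(1-\frac{b+2}c\right)t\geq t'$.

A $c$-connected $t$-tough graph satisfies $|N_G(I)|\geq t|I|$ for every independent set $I$.
Indeed, this follows from $c\geq t$ if $|I|=1$, and from $\omega(G-N_G(I))\geq|I|$ if $|I|\geq2$.
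It is therefore enough to prove the first assertion of the theorem.
Let $G$ satisfy its hypotheses.

\begin{cla}\label{cla:robust}
If $|X|\leq b+2$, then $G-X$ is $2$-connected and not bipartite, and $|N_{G-X}(I)|\geq t'|I|$ for every independent set $I$ of $G-X$.
\end{cla}
\begin{proof}
The graph $G-X$ is $2$-connected because $c\geq b+4$.
A nonempty independent set $I$ of $G-X$ has $|N_G(I)|\geq c$, so
\[|N_{G-X}(I)|\geq|N_G(I)|-(b+2)\geq\left(1-\frac{b+2}c\right)|N_G(I)|\geq t'|I|.\]
If $G-X$ were bipartite, its larger side would violate this inequality.
\end{proof}

Let $u$ and $v$ be distinct vertices of $G$, and put $G_0=G-\{u,v\}$.
Take a maximal family $\mathcal K$ of disjoint cliques of size $s$ in $G_0$, and let $H_0$ be obtained from $G_0$ by deleting these cliques.
Then $H_0$ has no clique of size $s$.

\begin{cla}\label{cla:dom1}
There is a set $A_1\subset V(G_0)$ with $|A_1|\leq4km$ such that every edge of $G_0-A_1$ has an end with at least $m$ neighbors in $A_1$.
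\end{cla}
\begin{proof}
For $i=1,\ldots,2m$, let $M_i$ be a maximal induced matching in $G_0-\bigcup_{j<i}V(M_j)$, and let $A_1=\bigcup_iV(M_i)$.
Each $M_i$ has fewer than $k$ edges.
If $xy$ is an edge of $G_0-A_1$, then by maximality $x$ or $y$ has a neighbor in $V(M_i)$ for each $i$.
One of the two has such a neighbor for at least $m$ values of $i$.
\end{proof}

\begin{cla}\label{cla:dom2}
There is a set $A_2\subset V(H_0)$ with $|A_2|\leq rm$ such that every non-isolated vertex of $H_0-A_2$ has at least $m$ neighbors in $A_2$.
\end{cla}
\begin{proof}
For $i=1,\ldots,m$, let $D_i\subset V(H_{i-1})$ be a minimal set that contains a neighbor of every non-isolated vertex of $H_{i-1}$, and put $H_i=H_{i-1}-D_i$.
By minimality, for each $x\in D_i$ there is a vertex $y_x$ of $H_{i-1}$ whose only neighbor in $D_i$ is $x$.
The pairs $(x,y_x)$ form a diagonal sequence in $H_0$, so $|D_i|<r$ by Lemma \ref{lem:basic}(3).
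Let $A_2=\bigcup_iD_i$.
A non-isolated vertex of $H_0-A_2=H_m$ is non-isolated in every $H_{i-1}$, and so it has a neighbor in each of the disjoint sets $D_i$.
\end{proof}

Take the union of $A_1$, $A_2$, a set of $m$ neighbors of $u$ in $G_0$, and a set of $m$ neighbors of $v$ in $G_0$.
Add to it every clique of $\mathcal K$ that it meets, and call the resulting set $A$.
Then $|A|\leq a$.
By Claim \ref{cla:robust}, we can apply Lemma \ref{lem:absorber} to $G_0$, $\mathcal K$ and $A$.
Let $Q$ be the absorber that it gives.
Put $G_1=G_0-Q$, and let $D$ be the set of vertices of $G_1$ with at least $m$ neighbors in $A$.

Each clique $K\in\mathcal K$ is either contained in $A$ or disjoint from $A$.
In the second case, $|K\setminus Q|\geq s-9k=\sigma(t')$.
Deleting these cliques $K\setminus Q$ from $G_1$ leaves $H_0-Q$, which has no clique of size $s$.
By Claims \ref{cla:dom1} and \ref{cla:dom2}, the set $D$ meets every edge of $G_1$ and contains every non-isolated vertex of $H_0-Q$.
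By Claim \ref{cla:robust} and Lemma \ref{lem:cover}, applied with $t'$, the set $V(G_1)$ can be partitioned into at most $r+3k$ paths with ends in $D$.

Let $G^+$ be $G$ with the edge $uv$ added if it is absent.
Together with the path $uv$, we now have at most $\frac m2$ paths that partition $V(G^+)\setminus Q$, and each of their ends has at least $m$ neighbors in $A$.
So we can greedily choose the distinct neighbors required in the definition of an absorber.
Hence $G^+$ has a Hamiltonian cycle through $uv$.
Deleting this edge gives a spanning path of $G$ from $u$ to $v$.
\end{proof}

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

The argument follows that of Section \ref{sec:main}.
Since $S_k$ is excluded, we can now give every vertex many neighbors in $A$, and (F2) takes the place of Lemma \ref{lem:cover}.

\begin{proof}[Proof of Theorem \ref{thm:second}]
Define
\begin{gather*}
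n=\max\{q,k\},\qquad r=R(n,n,n,n),\qquad m=2(r+3k+1),\\
a=m(4k+R(k,k)+2),\qquad b=b(k,1,a),\qquad c=a+b+4.
\end{gather*}
Let $G$ satisfy the hypotheses of the first assertion.
If $|X|\leq b+2$, then $G-X$ is $2$-connected and $|N_{G-X}(I)|>|I|$ for every nonempty independent set $I$ of $G-X$.
In particular, $G-X$ is not bipartite.
Let $u$ and $v$ be distinct vertices, and put $G_0=G-\{u,v\}$.

\begin{cla}\label{cla:domall}
There is a set $A\subset V(G_0)$ with $|A|\leq a$ such that every vertex of $G-A$ has at least $m$ neighbors in $A$.
\end{cla}
\begin{proof}
Take $A_1$ as in Claim \ref{cla:dom1}, whose proof uses only that $G_0$ is $kK_2$-free.
The vertices of $G_0-A_1$ with fewer than $m$ neighbors in $A_1$ form an independent set $U$.

Let $Y\subset V(G_0)$ be a minimal set that contains a neighbor of every vertex of $U$.
Each $y\in Y$ has a neighbor in $U$ that is adjacent to no other vertex of $Y$; in particular, $y\notin U$.
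Together with these neighbors, a clique of size $k$ in $Y$ would induce $S_k$, and an independent set of size $k$ in $Y$ would induce $kK_2$.
Hence $|Y|<R(k,k)$.
The minimum degree of $G_0$ exceeds $mR(k,k)$, so we can choose $m$ disjoint such sets one after another.
Let $A$ consist of these sets, $A_1$, and $m$ neighbors in $G_0$ of each of $u$ and $v$.
\end{proof}

Apply Lemma \ref{lem:absorber} to $G_0$ and $A$ with $\mathcal K=\emptyset$.
Let $Q$ be the resulting absorber, and put $G_1=G_0-Q$.

\begin{cla}\label{cla:cover2}
The set $V(G_1)$ can be partitioned into at most $r+3k$ paths.
\end{cla}
\begin{proof}
By (F2), we can partition $V(G_1)$ into paths $P_i$, where $P_i$ runs from $y_i$ to $x_i$ and $x_iy_i\in E(G)$.
Call a set $J$ of $q$ indices a {\it group} if both $\{x_i\mid i\in J\}$ and $\{y_i\mid i\in J\}$ are cliques.
Take a maximal family of disjoint groups.
Lemma \ref{lem:cliques}, applied with the two cliques of each group, shows that the vertices on the paths of these groups can be partitioned into at most $3k$ paths.

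Suppose that $r$ of the remaining pairs $(x_i,y_i)$ form a diagonal sequence.
Color each pair $\{i,j\}$ of their indices with one of four colors, according to which of $x_ix_j$ and $y_iy_j$ are edges.
There is a monochromatic set of $n$ indices.
It yields an induced $kK_2$ if neither is an edge, an induced $S_k$ if exactly one is an edge, and a further group if both are edges.
Each case is a contradiction.
By Lemma \ref{lem:cycles}, the remaining vertices can be partitioned into fewer than $r$ paths.
\end{proof}

Using Claims \ref{cla:domall} and \ref{cla:cover2}, we obtain a spanning path from $u$ to $v$ exactly as in the last paragraph of the proof of Theorem \ref{thm:main}.

For the second assertion, let $t>1$, and let $G$ be $t$-tough with connectivity at least $\max\{t,\frac{ct}{t-1}\}$.
Every nonempty independent set $I$ then satisfies
\[|N_G(I)|-|I|\geq\left(1-\frac1t\right)|N_G(I)|\geq c,\]
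so the first assertion applies.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

We start from Chv\'atal's split graphs, and replace some of the pendant edges by a gadget adapted from the chordal examples in \cite{BBV}.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Put $g=k-2$ and $m=2l+1-g$.
Take a clique
\[Z=\{a_1,\ldots,a_m,b_1,\ldots,b_g,p_1,\ldots,p_g\}.\]
For each $i\leq m$, add a vertex $w_i$ adjacent to $a_i$.
For each $j\leq g$, add a path $T_j=x_jc_jd_jy_j$, join $b_j$ to all four of its vertices, and join $p_j$ to $c_j$ and $d_j$.
Finally, add a set $L$ of $l$ universal vertices, and call the graph $G$.

The graph $G$ is $l$-connected.
An induced matching with at least two edges avoids $L$, has at most one edge meeting $Z$, and has at most one edge in each $T_j$.
So it has at most $g+1=k-1$ edges, and $G$ is $kK_2$-free.

Suppose that $G$ has a Hamiltonian cycle.
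Deleting $L$ from it leaves a spanning linear forest $F$ of $G-L$ with at most $2l$ ends.
Each $w_i$ is an end.
Suppose that some $T_j$ contains no end.
Then $F$ contains the path $c_jx_jb_jy_jd_j$, and it also contains either the edge $c_jd_j$ or the path $c_jp_jd_j$.
Both possibilities give a cycle in $F$.
Thus $F$ has at least $m+g=2l+1$ ends, a contradiction.

To bound the toughness, let $S\subset V(G)$ with $\omega=\omega(G-S)\geq2$.
Then $L\subset S$, and at most one component of $G-S$ meets $Z$.
Let $e_0$ be the number of components of the form $\{w_i\}$, and let $s_0=|S\cap\{a_1,\ldots,a_m\}|$.
Since $e_0\leq s_0\leq m$, we have $3e_0\leq2s_0+m$.

For $1\leq j\leq g$, let $e_j\leq2$ be the number of components contained in $T_j$, and let $s_j=|S\cap(V(T_j)\cup\{b_j,p_j\})|$.
If $e_j\geq1$, then $b_j\in S$ and $s_j\geq2$.
If $e_j=2$ and $s_j=2$, then the second deleted vertex is one of $c_j$ and $d_j$.
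The other of these two is then adjacent to $p_j\notin S$, which contradicts $e_j=2$.
Hence $3e_j\leq2s_j$ in all cases, and
\[3\omega\leq3+m+2(|S|-l)=2|S|-(k-6).\]
Since $\omega\leq1+m+2g=2l+k\leq3l$, it follows that $\frac{|S|}\omega\geq\frac32+\frac{k-6}{6l}$.
\end{proof}

\end{document}
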